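\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbf{I}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\wh}{\widehat}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Low regularity solutions of the VPL and VPB systems]{A Short Proof of Low Regularity Well-Posedness for the Vlasov-Poisson-Landau/Boltzmann System}
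\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng and Duan proved that the two-species Vlasov-Poisson-Landau and non-cutoff Vlasov-Poisson-Boltzmann systems with hard potentials have global, exponentially decaying solutions for small data in the Wiener algebra, in a torus and in a finite channel. We give a short proof of their theorems over the same range of parameters. After a Fourier transform in time, the macroscopic estimate reduces to the fact that multiplication by $k\cdot v$ raises the degree of a polynomial. One contraction then produces the global solution together with a majorant for each Fourier mode, and the channel follows by reflection. The proof needs no fluid equations, no local existence theory and no continuity argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Equations}
Let $F_\pm(t,x,v)\ge0$ be the densities of two oppositely charged species at time $t\geq0$, position $x\in\Omega$ and velocity $v\in\R^3$. They evolve by
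\begin{equation}\label{F}
\pa_tF_\pm+v\cdot\na_xF_\pm\pm E\cdot\na_vF_\pm=Q(F_++F_-,F_\pm),\qquad
E=-\na_x\phi,\quad-\Delta_x\phi=\int_{\R^3}(F_+-F_-)\,dv.
\end{equation}
In the Vlasov-Poisson-Landau (VPL) system,
\[
Q(G,F)=\na_v\cdot\int_{\R^3}\Phi(v-v_*)\big[G(v_*)\na F(v)-F(v)\na G(v_*)\big]dv_*,\qquad
\Phi(\zeta)=|\zeta|^\gamma\big(|\zeta|^2I-\zeta\otimes\zeta\big).
\]
In the Vlasov-Poisson-Boltzmann (VPB) system,
\[
Q(G,F)=\int_{\R^3}\int_{\mathbb S^2}B\,\big[G(v_*')F(v')-G(v_*)F(v)\big]\,d\omega dv_*,\qquad
v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\omega .
\]
Here $B=|v-v_*|^\gamma b(\cos\theta)$, the angle $\theta$ between $v-v_*$ and $\omega$ is restricted to $(0,\pi/2]$, and $\sin\theta\,b(\cos\theta)\approx\theta^{-1-2s}$. One of the following is assumed throughout:
\begin{itemize}
\item[(H1)] VPL with $-2\le\gamma<-1$;
\item[(H2)] VPL with $\gamma\ge-1$, or VPB with $\gamma+2s\ge1$ and $\frac12\le s<1$.
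\end{itemize}

\subsection{Reformulation}
Put $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $F_\pm=\mu+\mu^{1/2}f_\pm$, $f=[f_+,f_-]$ and $\e=[1,-1]\mu^{1/2}$. With $\cT(g,h)=\mu^{-1/2}Q(\mu^{1/2}g,\mu^{1/2}h)$, the system \eqref{F} reads
\begin{equation}\label{f}
\pa_tf+v\cdot\na_xf-(E_f\cdot v)\e-Lf=\N(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
where
\begin{align*}
L_\pm f&=2\cT(\mu^{1/2},f_\pm)+\cT(f_++f_-,\mu^{1/2}),\\
\N_\pm(f,g)&=\cT(f_++f_-,g_\pm)\mp E_f\cdot\big(\na_v-\tfrac v2\big)g_\pm .
\end{align*}
The charge density is $\rho=\int f\cdot\e\,dv$, and $E=E_f=-\na_x\phi$, where $-\Delta_x\phi$ equals $\rho$ minus its mean. This defines $E_f$ for every $f$. For our solutions the mean of $\rho$ is zero, by \eqref{cons} below. We write $\P$ for the orthogonal projection in $L^2_v\times L^2_v$ onto
\[
\ker L=\operatorname{span}\big\{[1,0]\mu^{1/2},\ [0,1]\mu^{1/2},\ [1,1]v_j\mu^{1/2},\ [1,1]|v|^2\mu^{1/2}\big\}.
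\]

\subsection{Spatial domain and boundary condition}

\subsubsection{Case I: Torus}
Here $\Omega=\T^3$ with $\T=\R/2\pi\Z$. The conservation laws are normalized by
\begin{equation}\label{cons}
\begin{gathered}
\iint f_\pm\mu^{1/2}\,dvdx=0,\qquad\iint(f_++f_-)v_j\mu^{1/2}\,dvdx=0\quad(j=1,2,3),\\
\iint(f_++f_-)|v|^2\mu^{1/2}\,dvdx+\int|E_f|^2\,dx=0 .
\end{gathered}
\end{equation}

\subsubsection{Case II: Finite channel}
Here $\Omega=(-1,1)\times\T^2$, $x=(x_1,\bar x)$ and $v=(v_1,\bar v)$. The boundary conditions are
\begin{equation}\label{spec}
f(t,x,v_1,\bar v)=f(t,x,-v_1,\bar v),\qquad\pa_{x_1}\phi=0\qquad\text{on }x_1=\pm1,
\end{equation}
and the momentum condition in \eqref{cons} is imposed only for $j=2,3$.

\medskip
Smooth solutions near $\mu$ were constructed by Guo \cite{GuoL} for the Landau equation, and by Gressman-Strain \cite{GS} and Alexandre-Morimoto-Ukai-Xu-Yang \cite{AMUXY} for the non-cutoff Boltzmann equation. For the coupling with the Poisson equation see Guo \cite{GuoVPB,GuoVPL}. Duan-Liu-Sakamoto-Strain \cite{DLSS} lowered the spatial regularity to the Wiener algebra $L^1_k$, and Deng-Duan \cite{DD} extended their theory to \eqref{F}. The theorems below are those of \cite{DD}, and we know of no other proof of them. That proof estimates $\P f$ through fluid-type equations and four families of test functions, in the manner of \cite{EGKM}. It does so once in the torus and again, with elliptic boundary problems, in the channel. It then constructs local solutions by regularization and iteration, and extends them by a continuity argument.

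The closest work in method is that of Cao-Carrapatoso \cite{CC}. For the Boltzmann equation without a field, they obtain $L^1_k$ solutions by contraction from time-integrated estimates for the linearized equation, which they derive by hypocoercivity. We follow the same general plan.

\subsection{Notations}
Let $\jb v=(1+|v|^2)^{1/2}$. The norm of $L^2_v$ is $|\cdot|_2$, and $(\cdot,\cdot)$ denotes its inner product and the dualities extending it. The same symbols are used for scalar functions and for pairs. On a torus, $\wh g(k)$ is the mean of $e^{-ik\cdot x}g$, and $L^1_{k,m}$ is the space $\ell^1$ with weight $\jb k^m$. In the channel the transform is taken in $\bar x$, with dual variable $\bar k\in\Z^2$. Mixed norms are evaluated from right to left, and $L^p_T=L^p(0,T)$. The constants $C$, $\lambda>0$ and those in $\lesssim$ and $\approx$ do not depend on $t$, $T$ or $k$.

In the Landau case let $\sigma=\Phi*\mu$, $|\xi|_\sigma^2=\sigma\xi\cdot\bar\xi$ and
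\[
|h|_D^2=\int_{\R^3}\big(|\na h|_\sigma^2+\tfrac14|v|_\sigma^2|h|^2\big)dv .
\]
In the Boltzmann case let $d(v,v')^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$ and
\[
|h|_D^2=|\jb v^{\gamma/2+s}h|_2^2+\iint_{d(v,v')\le1}\jb v^{\gamma+2s+1}\frac{|h(v')-h(v)|^2}{d(v,v')^{3+2s}}\,dv'dv .
\]

\subsection{Function space}
As in \cite{DD}, we use a time-velocity weight of the type introduced in \cite{DYZ}:
\[
w(t,v)=\exp\big(q(1+t)^{-N}\jb v^\vt\big).
\]
Under (H1), $\vt=-\gamma$ and $q,N>0$ are arbitrary, except that $q<\frac18$ when $\gamma=-2$. Under (H2), $q=0$ and $\vt=N=1$, so that $w=1$. We write $w_0=w(0,\cdot)$. Then $\pa_tw=-\nu w$ and $\na_vw=\beta vw$, where
\[
\nu=qN(1+t)^{-N-1}\jb v^\vt,\qquad\beta=q\vt(1+t)^{-N}\jb v^{\vt-2}\in[0,2q].
\]
Set
\[
|z|_{V_t}^2=|z|_D^2+|\nu^{1/2}z|_2^2,\qquad V=V_0 .
\]
Truncation and mollification show that $C_c^\infty$ is dense in the Hilbert spaces $D$ and $V$. Their duals are denoted by primes.

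A \emph{solution} is a real $f$ which satisfies \eqref{f} in distributions on $[0,\infty)\times\Omega\times\R^3$, satisfies \eqref{spec} in the channel, and has
\begin{equation}\label{class}
wf\in L^\infty(0,T;L^2_{x,v})\cap L^2\big(0,T;C(\overline\Omega;V)\big)\quad\text{for all }T<\infty .
\end{equation}

\subsubsection{Case I: Torus}
For $\delta>0$ define
\[
\E_T=\|e^{\delta t}w\wh f\|_{L^1_kL^\infty_TL^2_v}+\|e^{\delta t}\wh E\|_{L^1_kL^\infty_T},\qquad
\D_T=\|e^{\delta t}w\wh f\|_{L^1_kL^2_TV_t}+\|e^{\delta t}\wh E\|_{L^1_kL^2_T}.
\]

\subsubsection{Case II: Finite channel}
With $\pa^\alpha=\pa_x^\alpha$, define
\begin{align*}
\E_T&=\sum_{|\alpha|\le1}\Big(\|e^{\delta t}w\wh{\pa^\alpha f}\|_{L^1_{\bar k}L^\infty_TL^2_{x_1,v}}+\|e^{\delta t}\wh{\pa^\alpha E}\|_{L^1_{\bar k}L^\infty_TL^2_{x_1}}\Big),\\
\D_T&=\sum_{|\alpha|\le1}\Big(\|e^{\delta t}w\wh{\pa^\alpha f}\|_{L^1_{\bar k}L^2_TL^2_{x_1}V_t}+\|e^{\delta t}\wh{\pa^\alpha E}\|_{L^1_{\bar k}L^2_TL^2_{x_1}}\Big).
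\end{align*}

Since $w\ge1$ and $\beta$ is bounded, $\E_T+\D_T$ is in both cases equivalent to the sum of the four functionals $\E_T,\D_T,\E_{T,w},\D_{T,w}$ of \cite{DD}. Its finiteness implies \eqref{class}, so uniqueness below holds in a class containing that of \cite{DD}.

\subsection{Main results}

\subsubsection{Case of torus}

\begin{Thm}[Existence and large-time behavior]\label{T1}
Let $\Omega=\T^3$ and assume {\rm(H1)} or {\rm(H2)}. There are $\ve_0,\delta>0$ with the following property. If $f_0$ satisfies \eqref{cons}, $\mu+\mu^{1/2}f_{0,\pm}\ge0$ and $\|w_0\wh{f_0}\|_{L^1_kL^2_v}\le\ve_0$, then \eqref{f} has a unique global solution. It satisfies \eqref{cons} and $F_\pm\ge0$ for all time, and
\[
\E_T+\D_T\lesssim\|w_0\wh{f_0}\|_{L^1_kL^2_v}\quad\text{for all }T>0 .
\]
In particular, $\|w\wh f(t)\|_{L^1_kL^2_v}+\|\wh E(t)\|_{L^1_k}\lesssim e^{-\delta t}\|w_0\wh{f_0}\|_{L^1_kL^2_v}$.
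\end{Thm}

\begin{Thm}[Propagation of spatial regularity]\label{T2}
For all $m\ge0$ and $T>0$, the solution in Theorem \ref{T1} satisfies
\[
\|e^{\delta t}w\wh f\|_{L^1_{k,m}L^\infty_TL^2_v}+\|e^{\delta t}\wh E\|_{L^1_{k,m}L^\infty_T}\le C_m\|w_0\wh{f_0}\|_{L^1_{k,m}L^2_v}.
\]
\end{Thm}

\subsubsection{Case of finite channel}

\begin{Thm}\label{T3}
Let $\Omega=(-1,1)\times\T^2$ and assume {\rm(H1)} or {\rm(H2)}. There are $\ve_0,\delta>0$ with the following property. If $f_0$ satisfies \eqref{spec} and \eqref{cons} with $j=2,3$, $\mu+\mu^{1/2}f_{0,\pm}\ge0$ and
\[
\mathcal I_0:=\sum_{|\alpha|\le1}\|w_0\wh{\pa^\alpha f_0}\|_{L^1_{\bar k}L^2_{x_1,v}}\le\ve_0,
\]
then \eqref{f}, \eqref{spec} has a unique global solution. It satisfies $F_\pm\ge0$ and $\E_T+\D_T\lesssim\mathcal I_0$ for all $T>0$. In particular, it decays like $e^{-\delta t}$.
\end{Thm}

\begin{Thm}[Propagation of regularity in $\bar x$]\label{T4}
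For all $m\ge0$ and $T>0$, the solution in Theorem \ref{T3} satisfies
\[
\|e^{\delta t}w\wh f\|_{L^1_{\bar k,m}L^\infty_TL^2_{x_1,v}}+\|e^{\delta t}\wh E\|_{L^1_{\bar k,m}L^\infty_TL^2_{x_1}}\le C_m\|w_0\wh{f_0}\|_{L^1_{\bar k,m}L^2_{x_1,v}}.
\]
\end{Thm}

\begin{Rem}
These are Theorems 1.1--1.4 of \cite{DD}, with parts (1) and (2) merged. The norms of $E_{f_0}$ are omitted because those of $f_0$ control them. Unlike in \cite{DD}, the higher norms in Theorems \ref{T2} and \ref{T4} need not be small.

Three points of the statements in \cite{DD} have to be interpreted. First, the energy bound in Theorem 1.1 is printed there without a constant. It cannot hold in that form, because $\E_T$ alone dominates the initial norm, and the proof there gives $\lesssim$. Second, the initial norms are squared in Theorem 1.3, whereas homogeneity requires first powers. Third, the compatibility of $f_0$ with \eqref{spec} is not listed there, but the conclusion forces it. Indeed, each $\bar k$-mode of the solution tends weakly in $H^1_{x_1}L^2_v$ to that of $f_0$ as $t\to0$, and \eqref{spec} defines a closed subspace.
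\end{Rem}

We now describe the proof and the origin of its ingredients. The main simplification is Theorem \ref{macro}. In the variables $(\tau,k)$ dual to $(t,x)$, the transport and the linear field term together have the symbol $i(\tau+(k\cdot v)M_k)$. Here $M_k$ is the rank one perturbation of the identity associated with the usual energy $|\wh f|_2^2+|\wh E|^2$; see \cite{DS}. Comparing degrees of polynomials shows that this symbol is injective on $\ker L$, and Plancherel's theorem in $t$ turns injectivity into the macroscopic estimate. The injectivity is a form of the Shizuta-Kawashima condition \cite{SK}. The use of $\tau$ comes from averaging lemmas \cite{GLPS}, and the resulting inequality is related to the space-time Poincar\'e inequalities of \cite{AAMN,BFLS}. A different recent approach to estimates uniform in $k$ is given in \cite{RG}.

The zero mode needs separate care, because the energy constraint in \eqref{cons} is nonlinear. We add to the equation a damping term which vanishes when \eqref{cons} holds. All modes then obey the same linear estimate, and one contraction gives the solution for all time. It comes with a majorant series, like Wild's sums \cite{W}, from which all four theorems are read off. The channel is unfolded into a torus by the classical mirror extension; see \cite{GHJO} for its use with the Landau equation. Non-negativity is proved by testing with the negative part, as in \cite{AMUXY3}, but we apply this to the solution itself rather than along an iteration.

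Section \ref{S2} collects the estimates in $v$. Section \ref{S3} contains the macroscopic estimate and the linear theory. Sections \ref{S4} and \ref{S5} treat the torus and the channel. Section \ref{S6} derives uniqueness and non-negativity from one differential inequality. No result of \cite{DD} is used.

\section{Preliminary}\label{S2}

Besides the classical weak formulations of $Q$ and its collision invariants, we borrow only the following unweighted, one-species facts. Let $\cL h=\cT(\mu^{1/2},h)+\cT(h,\mu^{1/2})$, and let $P$ be the orthogonal projection onto $\operatorname{span}\{1,v,|v|^2\}\mu^{1/2}$.
\begin{itemize}
\item For both operators (\cite[Lemma 5]{GuoL} and \cite[(2.13)]{GS}),
\begin{equation}\label{gap}
-(\cL h,h)\gtrsim|h-Ph|_D^2 .
\end{equation}
\item For the Landau operator (\cite[Lemma 3 and Corollary 1]{GuoL}),
\begin{equation}\label{sigma}
|\xi|_\sigma^2\approx\jb v^\gamma\big(|\xi|^2+|v\times\xi|^2\big),\qquad
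|\jb v^{\gamma/2}\na h|_2+|\jb v^{\gamma/2+1}h|_2\lesssim|h|_D .
\end{equation}
\item For the Boltzmann operator with $\gamma+2s\ge0$ (\cite[Theorem 2.1 and (2.15)]{GS}),
\begin{equation}\label{GS}
|\cT(g,h)|_{D'}\lesssim|g|_2|h|_D,\qquad|\jb v^{\gamma/2}h|_{H^s}\lesssim|h|_D .
\end{equation}
\end{itemize}
In particular $V\subset D\subset L^2_v$. The next lemma adds the weight, the force and the second species. Weighted Landau estimates of this kind go back to \cite{SG}; for $\gamma\ge-2$ they have a short proof. Put $\cT_w(g,z)=w\cT(g,w^{-1}z)$.

\begin{Lem}\label{coll}
The operator $L:D\to D'$ is bounded and symmetric, $L\P=0$, and for all $t\ge0$,
\begin{gather}
|\cT_w(g,z)|_{D'}\lesssim|g|_2|z|_D,\label{tri}\\
-\Re(\cT_w(\mu^{1/2},z),z)\ge\lambda|z|_D^2-C|w^{-1}z|_2^2,\label{gar}\\
-(Lf,f)\gtrsim|\{\I-\P\}f|_D^2,\label{gap2}\\
|\jb v^{1/2}z|_2+|vz|_{V'}+|\na_vz|_{V'}\lesssim|z|_V.\label{force}
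\end{gather}
\end{Lem}

\begin{proof}
By density we may work with test functions.

\medskip\noindent{\bf Step 1. Proof of \eqref{tri} and \eqref{gar} for the Landau operator.}
Let $A_g=\Phi*(\mu^{1/2}g)$ and $b_g=(\operatorname{div}\Phi)*(\mu^{1/2}g)$, where $\operatorname{div}\Phi(\zeta)=-2|\zeta|^\gamma\zeta$. Integration by parts gives
\begin{equation}\label{weak}
(\cT_w(g,z),h)=-\int\Big[A_g\big(\na z-(\tfrac12+\beta)vz\big)-b_gz\Big]\cdot\big(\na\bar h+(\tfrac12+\beta)v\bar h\big)\,dv .
\end{equation}
We have $\Phi(\zeta)\xi\cdot\eta=|\zeta|^\gamma(\zeta\times\xi)\cdot(\zeta\times\eta)$. For $\zeta=v-v_*$,
\[
|\zeta|^{\gamma/2}|\zeta\times\xi|\lesssim\jb\zeta^{\gamma/2}\jb{v_*}\big(|\xi|+|v\times\xi|\big)\lesssim\jb{v_*}^{1+|\gamma|/2}|\xi|_\sigma ,
\]
where we used $\gamma\ge-2$ on $|\zeta|\le1$, and then \eqref{sigma}. Hence $|A_g\xi\cdot\eta|\lesssim|g|_2|\xi|_\sigma|\eta|_\sigma$. Since $2\gamma+2>-3$, the Cauchy-Schwarz inequality gives $|b_g|\lesssim\jb v^{\gamma+1}|g|_2$, so that $|b_g\cdot\eta|\lesssim|g|_2\jb v^{\gamma/2+1}|\eta|_\sigma$. As $\beta$ is bounded, \eqref{tri} follows.

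For $g=\mu^{1/2}$ we have $A_g=\sigma$ and $b_g=-\sigma v$, and $\operatorname{div}(\sigma v)=2(\gamma+3)|\cdot|^\gamma*\mu=O(\jb v^\gamma)$. Thus \eqref{weak} becomes
\[
-\Re(\cT_w(\mu^{1/2},z),z)=\int|\na z|_\sigma^2+\Big((\tfrac14-\beta^2)|v|_\sigma^2-\tfrac12\operatorname{div}(\sigma v)\Big)|z|^2\,dv .
\]
Outside a ball independent of $t$ we have $\beta\le\frac14$, and the coefficient of $|z|^2$ is at least $\frac18|v|_\sigma^2$. On that ball $w\approx1$. This proves \eqref{gar}.

\medskip\noindent{\bf Step 2. Two species.}
For the Boltzmann operator $w=1$, and \eqref{tri} is in \eqref{GS}. So in both cases $L:D\to D'$ is bounded. Its symmetry and $L\P=0$ are classical. Let $n(h)^2=-(\cT(\mu^{1/2},h),h)$. Then
\[
-(Lf,f)=-\big(\cL(f_++f_-),f_++f_-\big)+n(f_+-f_-)^2 .
\]
For $h=\mu^{1/2}\psi$, the weak formulations read, for the two operators respectively,
\begin{align*}
n(h)^2&=\int\mu|\na\psi|_\sigma^2,&-(\cL h,h)&=\frac12\int\mu\mu_*\big|\Phi(v-v_*)^{1/2}(\na\psi-(\na\psi)_*)\big|^2,\\
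n(h)^2&=\frac12\int B\mu\mu_*|\psi'-\psi|^2,&-(\cL h,h)&=\frac14\int B\mu\mu_*|\psi'+\psi_*'-\psi-\psi_*|^2 .
\end{align*}
Hence $n$ is a seminorm and $-(\cL h,h)\le2n(h)^2$. By \eqref{gap}, $|h-Ph|_D\lesssim n(h)$. Since $n\lesssim|\cdot|_D$, also $n(Ph)\lesssim n(h)$. On the five-dimensional range of $P$, the seminorm $n$ vanishes only on multiples of $\mu^{1/2}$. Therefore
\[
n(h)\gtrsim|h-(h,\mu^{1/2})\mu^{1/2}|_D .
\]
Together with \eqref{gap} this proves \eqref{gap2}. It also proves \eqref{gar} for the Boltzmann operator.

\medskip\noindent{\bf Step 3. Proof of \eqref{force}.}
For the Landau operator, $|\jb v^{1/2}z|_2+|\jb v^{-\gamma/2}z|_2\lesssim|z|_V$. This follows from \eqref{sigma} under (H2), and from $\vt=-\gamma>1$ under (H1). It remains to note that $|(\na z,h)|\le|\jb v^{\gamma/2}\na z|_2|\jb v^{-\gamma/2}h|_2$.

For the Boltzmann operator, $|\jb v^{1/2}z|_2\le|z|_D$, and it suffices to show that $D\subset H^{1/2}$. Take a smooth partition of unity $\psi_j=\psi_0(\cdot-j)$, $j\in\Z^3$, with $\psi_0\in C_c^\infty$. Since $2s\ge1$ and $\gamma+2s\ge1$,
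\[
\jb\eta\le\jb j^{1-2s}\jb\eta^{2s}+\jb j\le\jb j^{\gamma}\jb\eta^{2s}+\jb j^{\gamma+2s}\qquad(\eta\in\R^3).
\]
By localization of Sobolev norms and \eqref{GS},
\[
|z|_{H^{1/2}}^2\lesssim\sum_j\Big(\jb j^\gamma|\psi_jz|_{H^s}^2+\jb j^{\gamma+2s}|\psi_jz|_2^2\Big)\lesssim|z|_D^2.\qedhere
\]
\end{proof}

We record three consequences. First, $w\mu^{1/2}$ is bounded in the Schwartz class uniformly in $t$, so \eqref{tri} gives $|w\cT(g,\mu^{1/2})|_{D'}\lesssim|g|_2$. Hence
\begin{equation}\label{wL}
|wLw^{-1}z|_{D'}\lesssim|z|_D,\qquad-\Re(wLw^{-1}z,z)\ge\lambda|z|_D^2-C|w^{-1}z|_2^2 .
\end{equation}
Second, $|z|_{V_t}\le|z|_V\le(1+t)^{(N+1)/2}|z|_{V_t}$. So \eqref{tri} and \eqref{force} give
\begin{equation}\label{bil}
|w\cT(g,h)|_{V_t'}\lesssim|g|_2|wh|_{V_t},\qquad
|w(\na_v-\tfrac v2)h|_{V_t'}\lesssim(1+t)^{N+1}|wh|_{V_t}.
\end{equation}
Third, $\nu w^{-2}\le N(\log w)w^{-2}\le N$ and $\beta$ is bounded. This gives the first of the following bounds, and the second is its dual:
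\begin{equation}\label{unw}
|w^{-1}z|_{V_t}\lesssim|z|_D,\qquad|g|_{D'}\lesssim|wg|_{V_t'}.
\end{equation}

\section{Macroscopic estimates}\label{S3}

For $k\neq0$ we have $\wh E(k)=-ik|k|^{-2}(\wh f(k),\e)$. Thus the $k$-th Fourier coefficient of $v\cdot\na_xf-(E\cdot v)\e$ is $B_k\wh f(k)$, where
\[
B_ku=i(k\cdot v)M_ku,\qquad M_ku=u+|k|^{-2}(u,\e)\e .
\]
For $|k|\ge1$, the operator $M_k$ is symmetric and $\I\le M_k\le3\I$.

\begin{Thm}\label{macro}
Let $|k|\ge1$ and $G\in L^2(0,T;D')$. If $u\in C([0,T];L^2_v)$ solves $\pa_tu+B_ku=G$, then
\[
\|\P u\|_{L^2_TL^2_v}\lesssim|u(0)|_2+|u(T)|_2+\|\{\I-\P\}u\|_{L^2_TL^2_v}+\|G\|_{L^2_TD'} .
\]
\end{Thm}

\begin{proof}
Let $M=\I+\kappa(\cdot,\e)\e$ with $\kappa\in[0,1]$. We claim that
\begin{equation}\label{inj}
|\tau p+(k\cdot v)Mp|_2\gtrsim(|\tau|+|k|)\,|p|_2\qquad\text{for all }p\in\ker L,\ (\tau,k)\in\R^4,\ \kappa\in[0,1].
\end{equation}
By homogeneity and compactness in finite dimensions, it is enough to see that the left side is nonzero when $p\ne0$ and $(\tau,k)\ne0$. This is clear for $k=0$. Now $p$ is $\mu^{1/2}$ times a pair of polynomials. The injective map $M$ changes only their constant terms, so it preserves the degree. For $k\neq0$, therefore, $(k\cdot v)Mp$ has higher degree than $p$, and the claim follows.

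Put $\tilde u(\tau)=\int_0^Te^{-i\tau t}u(t)\,dt$, and define $\tilde G$ likewise. The equation gives
\[
i\big(\tau+(k\cdot v)M_k\big)\P\tilde u=\tilde G+u(0)-e^{-i\tau T}u(T)-i\big(\tau+(k\cdot v)M_k\big)\{\I-\P\}\tilde u .
\]
Apply the orthogonal projection onto the pairs of polynomials of degree at most three times $\mu^{1/2}$. It leaves the left side unchanged. It is given by finitely many Schwartz functions, so it is bounded from $D'$ and from $\jb vL^2_v$ into $L^2_v$. By \eqref{inj} and $|k|\geq1$,
\[
|\P\tilde u|_2\lesssim|\tilde G|_{D'}+\frac{|u(0)|_2+|u(T)|_2}{1+|\tau|}+|\{\I-\P\}\tilde u|_2 .
\]
Take the norm in $L^2(d\tau)$ and use Plancherel's theorem.
\end{proof}

We now solve the linear problem. For the zero mode we set
\[
M_0=\I,\qquad B_0=\P .
\]
The choice $B_0=\P$ is an artificial damping, which is removed in Section \ref{S4}. Define the norms
\[
\|u\|_X=\sup_{t\ge0}e^{\delta t}|wu|_2+\Big(\int_0^\infty e^{2\delta t}|wu|_{V_t}^2dt\Big)^{1/2},\qquad
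\|g\|_Y=\Big(\int_0^\infty e^{2\delta t}|wg|_{V_t'}^2dt\Big)^{1/2},
\]
where elements of $X$ are required to have $wu\in C([0,\infty);L^2_v)$.

We use Lions' theorem \cite[Chapters 1 and 3]{LM} in the following form. Let $\Lambda(t):V\to V'$ be weakly measurable and uniformly bounded on $[0,T]$, with $\Re(\Lambda(t)z,z)\ge\lambda_T|z|_V^2-C|z|_2^2$ for some $\lambda_T>0$. Then $\pa_tz+\Lambda z=G\in L^2(0,T;V')$, $z(0)=z_0\in L^2_v$, has a unique solution in
\[
\mathcal W_T=L^2(0,T;V)\cap H^1(0,T;V').
\]
Moreover $\mathcal W_T$ embeds in $C([0,T];L^2_v)$, it contains $C^1([0,T];V)$ as a dense subspace, and its elements satisfy $\frac d{dt}|z|_2^2=2\Re(\pa_tz,z)$.

\begin{Thm}\label{lin}
There is $\delta>0$ such that the following holds for $k=0$ and for all $|k|\ge1$. If $w_0u_0\in L^2_v$ and $g\in Y$, then
\[
\pa_tu+B_ku-Lu=g,\qquad u(0)=u_0
\]
has a unique solution in $X$, and $\|u\|_X\lesssim|w_0u_0|_2+\|g\|_Y$.
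\end{Thm}

\begin{proof}
The constants in this proof are independent of $\delta$.

\medskip\noindent{\bf Step 1. Existence and weighted estimate.}
The equation for $z=wu$ is $\pa_tz+\Lambda z=wg$, with $\Lambda=\nu+w(B_k-L)w^{-1}$. The term $wB_ku$ differs from $i(k\cdot v)z$ by a function with $L^2_v$ norm at most $C|u|_2$, uniformly in $k$. By \eqref{force} and \eqref{wL}, $\Lambda:V\to V'$ is bounded for each $k$, and
\[
\Re(\Lambda z,z)\ge\lambda|z|_{V_t}^2-C|u|_2^2 .
\]
Lions' theorem gives a unique solution, with $z\in\mathcal W_T$ for all $T$ and
\[
\frac d{dt}|z|_2^2+\lambda|z|_{V_t}^2\lesssim|u|_2^2+|wg|_{V_t'}^2 .
\]
Multiply by $e^{2\delta t}$ and integrate. Since $|z|_2\lesssim|z|_{V_t}$, for small $\delta$ we obtain
\begin{equation}\label{step1}
\|u\|_X\lesssim|w_0u_0|_2+\|g\|_Y+\|e^{\delta t}u\|_{L^2(0,\infty;L^2_v)}.
\end{equation}

\medskip\noindent{\bf Step 2. Unweighted estimate.}
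The function $U=e^{\delta t}u$ solves $\pa_tU+B_kU-LU=G$ with $G=e^{\delta t}g+\delta U$. By \eqref{unw}, \eqref{force} and the equation, $U\in\mathcal W_T$. Pair the equation with $M_kU$. We have $(LU,M_kU)=(LU,U)$ because $\e\in\ker L$. Also $\Re(B_kU,M_kU)$ equals $0$ for $k\ne0$ and $|\P U|_2^2$ for $k=0$. So \eqref{gap2} gives
\[
|U(T)|_2^2+\|\{\I-\P\}U\|_{L^2_TD}^2+\mathbf 1_{k=0}\|\P U\|_{L^2_TL^2_v}^2\lesssim|u_0|_2^2+\|G\|_{L^2_TD'}\|U\|_{L^2_TD}.
\]
For $k\ne0$, estimate $\P U$ by Theorem \ref{macro} with the source $G+L\{\I-\P\}U$. In both cases Young's inequality and \eqref{unw} yield
\[
\|U\|_{L^2_TD}\lesssim|u_0|_2+\|G\|_{L^2_TD'}\lesssim|u_0|_2+\|g\|_Y+\delta\|U\|_{L^2_TD}.
\]
Fix $\delta$ so small that the last term is absorbed, let $T\to\infty$, and insert the result into \eqref{step1}.
\end{proof}

\section{Proof of the main result in torus}\label{S4}

In this section and in Section \ref{S6}, $\Omega$ is either $\T^3$ or $\T_*=(\R/4\Z)\times\T^2$. In both cases every nonzero frequency has $|k|\ge1$. Define the sequences
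\[
a(k)=|w_0\wh{f_0}(k)|_2,\qquad[f](k)=\|\wh f(k)\|_X .
\]
Let $\|\cdot\|$ stand for the norm of either $\ell^1_k$ or $\ell^1_{\bar k}\ell^2_{k_1}$, where $k=(k_1,\bar k)$. Let $W$ stand for either $\jb k^m$ or $\jb{\bar k}^m$, with $m\ge0$.

\begin{Thm}\label{exist}
There is $\ve_1>0$ such that, if $f_0$ is real, satisfies \eqref{cons} and has $\|a\|_{\ell^1}\le\ve_1$, then \eqref{f} has a global solution which satisfies \eqref{cons} for all time and
\begin{equation}\label{maj}
\|W[f]\|\le C_m\|Wa\|
\end{equation}
for all the above choices of norm and weight.
\end{Thm}

\begin{proof}
Let $\chi=\frac1{12}(|v|^2-3)[1,1]\mu^{1/2}\in\ker L$ and
\[
\cC(f)=\P\wh f(0)+\wh{|E_f|^2}(0)\,\chi ,
\]
where the argument $0$ is the frequency. The moments of $\chi$ against $[1,0]\mu^{1/2}$, $[0,1]\mu^{1/2}$, $[1,1]v\mu^{1/2}$ and $[1,1]|v|^2\mu^{1/2}$ are $0,0,0,1$. So \eqref{cons} says exactly that $\cC(f)=0$. We solve \eqref{f} with $-\cC(f)$ added to its right side. Mode by mode this is
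\begin{equation}\label{mod}
(\pa_t+B_k-L)\wh f(k)=\wh{\mathcal M(f,f)}(k),\qquad\mathcal M(f,g)=\N(f,g)-\wh{E_f\cdot E_g}(0)\,\chi .
\end{equation}

\medskip\noindent{\bf Step 1. Contraction.}
By \eqref{bil} and $|\wh{E_f}(l)|\lesssim|\wh f(l)|_2$,
\[
\big|w\wh{\mathcal M(f,g)}(k)\big|_{V_t'}\lesssim\sum_l(1+t)^{N+1}|\wh f(l)|_2\,|w\wh g(k-l)|_{V_t}.
\]
Here $(1+t)^{N+1}|\wh f(l)|_2\le(1+t)^{N+1}e^{-\delta t}[f](l)\lesssim[f](l)$. Minkowski's inequality then gives
\[
\|\wh{\mathcal M(f,g)}(k)\|_Y\lesssim([f]*[g])(k).
\]
Let $\Psi f$ be the function whose $k$-th mode is the solution from Theorem \ref{lin} with datum $\wh{f_0}(k)$ and source $\wh{\mathcal M(f,f)}(k)$. It is real when $f$ is real. For some $C_0$ we have, at every frequency,
\begin{equation}\label{Psi}
[\Psi f]\le C_0a+C_0[f]*[f],\qquad[\Psi f-\Psi g]\le C_0([f]+[g])*[f-g].
\end{equation}

Take $\ve_1=1/(8C_0^2)$. Let $c_1=1$ and $c_n=\sum_{0<j<n}c_jc_{n-j}$ be the Catalan numbers, so that $c_n\le4^{n-1}$. The series of convolution powers
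\[
A=\sum_{n\ge1}c_nC_0^{2n-1}a^{*n}
\]
satisfies $\|A\|_{\ell^1}\le2C_0\ve_1$ and $A=C_0a+C_0A*A$. By \eqref{Psi}, $\Psi$ maps the set of real $f$ with $[f]\le A$ into itself. This set is complete for the distance $\|[f-g]\|_{\ell^1}$, and on it $\Psi$ has Lipschitz constant at most $4C_0^2\ve_1=\frac12$. The fixed point $f$ solves \eqref{mod}, and it satisfies \eqref{class} because $[f]\in\ell^1$.

\medskip\noindent{\bf Step 2. Proof of \eqref{maj}.}
Since $W(l_1+\dots+l_n)\le n^m\sum_jW(l_j)$, we have $Wa^{*n}\le n^{m+1}(Wa)*a^{*(n-1)}$. Both norms are translation invariant, so
\[
\|W[f]\|\le\|WA\|\le C_0\sum_{n\ge1}n^{m+1}\big(4C_0^2\|a\|_{\ell^1}\big)^{n-1}\|Wa\|\le C_0\sum_{n\ge1}n^{m+1}2^{1-n}\,\|Wa\| .
\]

\medskip\noindent{\bf Step 3. The added term vanishes.}
Let $J=(f,v\e)$ be the current. The collision part of $\N(f,f)$ is orthogonal to $\ker L$. The four moments of its force part, in the order used for $\chi$, are $0$, $0$, $E\rho$ and $2E\cdot J$. The mean of $E\rho$ is $-i\sum_{k\ne0}k|k|^{-2}|\wh\rho(k)|^2=0$. Thus \eqref{mod} at $k=0$ gives
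\[
\frac d{dt}\P\wh f(0)=2\wh{E\cdot J}(0)\,\chi-\cC(f).
\]
For $k\ne0$, pairing \eqref{mod} with $\e$ gives $\pa_t\wh\rho=-ik\cdot\wh J$. Hence
\[
\frac d{dt}\wh{|E|^2}(0)=\frac d{dt}\sum_{k\ne0}|k|^{-2}|\wh\rho(k)|^2=-2\wh{E\cdot J}(0),
\]
where all series converge uniformly in $t$. Therefore $\frac d{dt}\cC(f)=-\cC(f)$. As $\cC(f_0)=0$, we get $\cC(f)\equiv0$. So $f$ solves \eqref{f} and satisfies \eqref{cons}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Since $|\wh E(k)|\lesssim|\wh f(k)|_2$, we have $\E_T+\D_T\lesssim\|[f]\|_{\ell^1}$. The estimates are therefore \eqref{maj} in $\ell^1_k$, with $W=1$ and with $W=\jb k^m$. Uniqueness and $F_\pm\ge0$ are proved in Theorem \ref{uniq}.
\end{proof}

\section{Proof of the main result in finite channel}\label{S5}

\begin{proof}[Proof of Theorems \ref{T3} and \ref{T4}]
The reflection $R(x,v)=(2-x_1,\bar x,-v_1,\bar v)$ acts on $\T_*\times\R^3$, and its spatial part fixes the planes $x_1=\pm1$. Every function on the channel has an $R$-invariant extension to $\T_*$. The system \eqref{f} is invariant under $R$. For invariant $f$ the periodic potential is even about both planes, so it is the Neumann potential of the channel.

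An invariant solution on $\T_*$ is continuous in $x$ by \eqref{class}, so its restriction satisfies \eqref{spec}. Conversely, the extension of a solution in the channel solves \eqref{f} away from the planes. By \eqref{spec} it is continuous across them, so $v_1\pa_{x_1}f$ produces no surface term. Thus solutions in the channel are exactly the restrictions of invariant solutions on $\T_*$.

Extend $f_0$, and define $a$ by the Fourier transform on $\T_*$. By \eqref{spec} the extension has no jump. Parseval's identity and the Cauchy-Schwarz inequality in $k_1$ give
\[
\|a\|_{\ell^1}\lesssim\|\jb ka\|_{\ell^1_{\bar k}\ell^2_{k_1}}\approx\mathcal I_0 .
\]
The extension satisfies \eqref{cons} on $\T_*$: the first component of the momentum vanishes by symmetry, and the other integrals are doubled. For small $\ve_0$, Theorems \ref{exist} and \ref{uniq} give a unique solution $f$ on $\T_*$, and $F_\pm\ge0$. By uniqueness $f\circ R=f$. So $f$ restricts to a solution in the channel, and there is no other.

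Finally, use Parseval's identity in $x_1$, and bound the supremum in $t$ of a sum over $k_1$ by the sum of the suprema. With \eqref{maj} this gives
\[
\E_T+\D_T\lesssim\|\jb k[f]\|_{\ell^1_{\bar k}\ell^2_{k_1}}\lesssim\|\jb ka\|_{\ell^1_{\bar k}\ell^2_{k_1}}\lesssim\mathcal I_0 .
\]
The same argument with $\jb{\bar k}^m$ in place of $\jb k$ proves Theorem \ref{T4}.
\end{proof}

\section{Uniqueness and non-negativity}\label{S6}

For real $z$ write $z^>=\max(z,0)$ and $z^<=\min(z,0)$. These truncations do not increase the norms of $D$ and $V$. In this section $\|\cdot\|$ is the norm of $L^2_{x,v}$.

\begin{Lem}\label{chain}
Let $z$ be real, and let $y=z$ or $y=z^<$.
\begin{itemize}
\item[(i)] If $z\in V$, then $(\na_vz,y)=0$.
\item[(ii)] Suppose that $z\in L^2_TL^2_xV$ solves $(\pa_t+v\cdot\na_x)z=S\in L^2_TL^2_xV'$ with initial value in $L^2_{x,v}$. Then, for almost every $t$,
\[
\|y(t)\|^2=\|y(0)\|^2+2\int_0^t\!\!\int_\Omega(S,y)\,dxdt'.
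\]
\item[(iii)] If $z\in D$ and $0\le g\in L^2_v$, then $(\cT_w(g,z^>),z^<)\le0$.
\end{itemize}
\end{Lem}

\begin{proof}
If $z_n\to z$ in $V$, then $z_n^<$ is bounded in $V$ and converges in $L^2_v$, so $z_n^<\rightharpoonup z^<$ in $V$. The same is true in $L^2_TL^2_xV$. Part (i) holds for test functions, and it passes to the limit by \eqref{force}.

In (ii), each Fourier coefficient of $z$ lies in $\mathcal W_T$, by \eqref{force}. So there are real trigonometric polynomials $z_n$ with coefficients in $C^1([0,T];V)$ such that $z_n$, $(\pa_t+v\cdot\na_x)z_n$ and $z_n(0)$ converge strongly to $z$, $S$ and $z(0)$ in the stated spaces. For $z_n$ the identity is the chain rule, since the transport term integrates to zero in $x$. Now let $n\to\infty$.

For the Landau operator the expression in (iii) vanishes, by \eqref{weak}. For the Boltzmann operator $w=1$. If $g,p\ge0\ge r$ are test functions with $pr=0$, the loss term drops out and
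\[
(\cT(g,p),r)=\int B\mu_*^{1/2}g_*'\,p'\,r\le0 .
\]
In general, take test functions $0\le g_n\to g$ in $L^2_v$ and $z_n\to z$ in $D$. Take smooth $1$-Lipschitz functions $\varphi_n\ge0$ which vanish on $(-\infty,0]$ and converge uniformly to $\max(\cdot,0)$. Put $p_n=\varphi_n(z_n)$ and $r_n=-\varphi_n(-z_n)$. The values and differences of $p_n$ and $r_n$ are dominated by those of $z_n$. By dominated convergence along a subsequence, $p_n\to z^>$ and $r_n\to z^<$ in $D$. We conclude by \eqref{tri}.
\end{proof}

\begin{Thm}\label{uniq}
If $\ve_1$ is small enough, the solution $f$ of Theorem \ref{exist} is the only solution with datum $f_0$. If $\mu+\mu^{1/2}f_{0,\pm}\ge0$, then $\mu+\mu^{1/2}f_\pm\ge0$.
\end{Thm}

\begin{proof}
By \eqref{maj},
\begin{equation}\label{small}
(1+t)^{N+1}\sup_x\big(|f|_2+|E_f|\big)\lesssim\ve_1 .
\end{equation}
For each assertion we find $y$ with $y(0)=0$ and $K\in L^2(0,T)$ such that, in the integrated sense,
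\begin{equation}\label{gron}
\frac12\frac d{dt}\|y\|^2+(\lambda-C\ve_1)\|y\|_{L^2_xV_t}^2\le C\|y\|^2+K(t)\|y\|\,\|y\|_{L^2_xV_t}.
\end{equation}
If $C\ve_1<\lambda$, the inequalities of Young and Gronwall then give $y=0$.

\medskip\noindent{\bf Step 1. Uniqueness.}
Let $f^\sharp$ be another solution, $h=f^\sharp-f$ and $y=wh$. Then
\[
(\pa_t+v\cdot\na_x)y=-\nu y+wLw^{-1}y+(E_h\cdot v)w\e+w\N(f,h)+w\N(h,f^\sharp).
\]
Apply Lemma \ref{chain}(ii). The linear terms are estimated by \eqref{wL} and $\|E_h\|_{L^2_x}\lesssim\|y\|$. By \eqref{bil} and \eqref{small}, the term $\N(f,h)$ contributes at most $C\ve_1\|y\|_{L^2_xV_t}^2$. By \eqref{bil}, the term $\N(h,f^\sharp)$ contributes the last term of \eqref{gron}, with $K=C(1+t)^{N+1}\|wf^\sharp\|_{L^\infty_xV}$. This $K$ is square integrable by \eqref{class}.

\medskip\noindent{\bf Step 2. Non-negativity.}
Let $z_\pm=w(\mu^{1/2}+f_\pm)$, $y_\pm=z_\pm^<$ and $g=2\mu^{1/2}+f_++f_-$. Then \eqref{f} becomes
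\[
(\pa_t+v\cdot\na_x)z_\pm=-\nu z_\pm\mp E\cdot\big(\na_v-(\tfrac12+\beta)v\big)z_\pm+\cT_w(g,z_\pm).
\]
Apply Lemma \ref{chain}(ii) and sum over $\pm$. By Lemma \ref{chain}(i), \eqref{force} and \eqref{small}, the field contributes at most $C\ve_1\|y\|_{L^2_xV_t}^2$. Split the collision term as
\[
\cT_w(g,z_\pm)=2\cT_w(\mu^{1/2},y_\pm)+\cT_w(f_++f_-,y_\pm)+\cT_w(g^>,z_\pm^>)+\cT_w(g^<,z_\pm^>)
\]
and pair it with $y_\pm$. By \eqref{gar}, the first term and $-\nu z_\pm$ supply the dissipation in \eqref{gron}. The second term contributes at most $C\ve_1|y|_D^2$, by \eqref{tri} and \eqref{small}. The third is non-positive, by Lemma \ref{chain}(iii). Since $g=w^{-1}(z_++z_-)$ and $w\ge1$, we have $|g^<|\le|y_+|+|y_-|$. So by \eqref{tri} the fourth term contributes at most $C|y|_2|z|_D|y|_D$. This proves \eqref{gron} with $K=C\|z\|_{L^\infty_xD}$, which is square integrable by \eqref{class}. Hence $z_\pm\ge0$.
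\end{proof}

\end{document}
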